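\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=0pt,topsep=3pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cR}{\mathscr{R}}
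\newcommand{\fh}{[[\hbar]]}
\newcommand{\lh}{(\!(\hbar)\!)}
\newcommand{\cc}[1]{\overline{#1}}

\title{Convergent Star Products for Arbitrary Poisson Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every formal star product for a non-zero Poisson structure on a manifold is
equivalent to a star product with continuous cochains which converges, for all
complex values of $\hbar$, on a dense nuclear Fr\'echet algebra of functions.
For polynomial Poisson structures of arbitrary degree, for smooth affine
varieties and for compact real-analytic Poisson manifolds we obtain
bidifferential cochains. In the first two cases the algebra is a completion of
the polynomials. In the Hermitian case every formal state is the asymptotic
expansion of continuous states. Passing to a subalgebra is unavoidable: no such
star product converges on all smooth functions. Unlike the known examples, the
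algebras at $\hbar\neq0$ are completions of free algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the pointwise product of
functions on a Poisson manifold by an associative formal series
\[
  f\star g=fg+\hbar C_1(f,g)+\hbar^2C_2(f,g)+\cdots
\]
whose commutator is $\I\hbar\{f,g\}$ to first order. By Kontsevich's theorem
\cite{K03} such star products always exist. Planck's constant is a number,
however, and a formal series does not define an algebra of observables at that
number. The convergence problem asks for an algebra of functions on which the
series can be summed.

A strategy for this problem was proposed by Beiser and Waldmann \cite{BeW} and
is formulated in \cite[Sect.~2]{W19} in four steps. One finds a class of
functions on which the series terminates, one finds a locally convex topology
making the product continuous, and one completes. Finally one shows that the
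completion still consists of functions and studies its positive functionals.

These steps have been carried out in a growing list of cases. Constant Poisson
structures are treated in \cite{OMMY,W14} and, on projective limits of Hilbert
spaces, by Sch\"otz and Waldmann \cite{SW}, who also construct positive
functionals and faithful representations. Further cases are linear Poisson
structures \cite{ESW}, the Poincar\'e disc and other coadjoint orbits
\cite{KRSW,Sch}, and cotangent bundles of Lie groups \cite{HRW}. For recent
developments see \cite{EHW,H}. Closest to the present paper is the work of
Barmeier and Schmitt \cite{BS}, who obtain convergent star products for
nonlinear polynomial Poisson structures under a finiteness condition on a
combinatorial formula, and verify this condition in examples. All these results
start from explicit formulas. We know of none which applies to a general Poisson
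structure, or even to a general polynomial one on $\RR^d$. For Kontsevich's own
formula, convergence is the subject of a conjecture in the quadratic case
\cite[Conj.~1]{K01}, see also \cite{BPP}. In the $C^*$-algebraic setting Li
\cite{Li} quantizes all Poisson manifolds, but only to first order and without
requiring the quantized functions to form an algebra.

In this paper we carry out the four steps for arbitrary Poisson structures. We
do not estimate a given formula. Instead we use the freedom to replace $\star$
by an equivalent product $S^{-1}(Sf\star Sg)$ with $S=\id+O(\hbar)$. For a
non-zero Poisson structure we prove the following.
\begin{enumerate}
\item Every star product on a smooth Poisson manifold is equivalent to one with
  continuous cochains which converges for all $\hbar\in\CC$ on a dense nuclear
  Fr\'echet algebra of functions. This algebra can be chosen to contain any
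  given countable set of functions, and the two products can be made to agree
  up to any given order (Theorem~\ref{thm:smooth}). The same holds in infinite
  dimensions.
\item Every polynomial Poisson structure on $\RR^d$ has a bidifferential star
  product, equivalent to Kontsevich's, which terminates on the polynomials and
  converges on a nuclear Fr\'echet algebra of entire functions
  (Theorem~\ref{thm:poly}). Bidifferential convergent star products also exist
  on smooth affine varieties and on compact real-analytic Poisson manifolds
  (Theorems~\ref{thm:poly} and \ref{thm:analytic}).
\item In the Hermitian case these algebras have faithful $^*$-representations,
  and every formal state is the asymptotic expansion of continuous states
  (Theorems~\ref{thm:rep} and \ref{thm:states}).
\item No star product with continuous cochains converges on all smooth functions
  (Theorem~\ref{thm:nogo}).
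\end{enumerate}

The mechanism is the following. Generic lifts of a set of classical generators
satisfy no relation at all in the formal algebra. They generate a free algebra,
so there are no relations whose coefficients could diverge. Dividing by powers
of $\hbar$ wherever possible turns this free algebra into a dense subalgebra
which is a free $\CC[\hbar]$-module. An equivalence transformation, built by a
back-and-forth argument, then identifies this module with the series that are
polynomial in $\hbar$.

This generality has a price. The new product is not canonical, and the algebras
at $\hbar\neq0$ have exponential growth. Familiar commutation relations are lost
unless they are imposed, which Theorem~\ref{thm:relative} allows in the absence
of Casimir functions. For a Poisson structure which is merely smooth, our
cochains of high order are continuous but in general not bidifferential. We make
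no claim about the convergence of Kontsevich's formula itself.

Several tools are taken from elsewhere. Capelli polynomials are used to detect
linear dependence as in \cite{BK}. The back-and-forth method is Cantor's, and it
is applied to dense subspaces of Banach spaces in \cite{Gri}. Seminorms are
built from structure constants in \cite{BeW}, and Lemma~\ref{lem:weights} is in
the spirit of \cite{ES}. The truncated GNS construction for free algebras goes
back to \cite{Hel,McC}.

Section~\ref{sec:construction} contains the construction. Its algebraic part
ends with Theorem~\ref{thm:terminate} and its topological part with
Theorem~\ref{thm:main}. Section~\ref{sec:properties} deals with representations,
states, prescribed commutation relations and the divergence on all smooth
functions. In Section~\ref{sec:examples} we check the hypotheses for smooth,
algebraic and real-analytic Poisson structures.

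\medskip\noindent
\textbf{Notation:} The symbol $\hbar$ is a formal parameter, $z\in\CC$ is a
numerical value for it, and $\KK=\CC\lh$ is the field of formal Laurent series.
Linear maps are extended to formal series coefficientwise. Algebras are unital
unless stated otherwise. A Fr\'echet algebra is a Fr\'echet space with a
continuous associative product; we do not ask for submultiplicative seminorms.
A submodule is \emph{pure} if the quotient is torsion-free. Over a principal
ideal domain, a finitely generated pure submodule of a free module is a direct
summand.

\section{Construction of the Convergent Star Product}
\label{sec:construction}

Let $\cC$ be a commutative Fr\'echet algebra over $\CC$ without non-zero
nilpotent elements, for instance $C^\infty(M)$. A \emph{star product} on $\cC$
is an associative $\CC\fh$-bilinear product
$f\star g=\sum_r\hbar^rC_r(f,g)$ on $\cC\fh$ with unit $1$, with $C_0(f,g)=fg$
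and with continuous bilinear cochains $C_r$. It defines a Poisson bracket by
$\I\{f,g\}=C_1(f,g)-C_1(g,f)$. It is \emph{Hermitian} if $\cC$ carries a
continuous $^*$-involution $f\mapsto\cc f$ with
$\cc{f\star g}=\cc g\star\cc f$, where $\cc\hbar=\hbar$.

We treat two cases at once. In the general case we put $\kk=\CC$ and $V_\kk=V$
for a space $V$ of functions or series. In the Hermitian case we put $\kk=\RR$
and write $V_\kk$ for the Hermitian elements of $V$.

\begin{definition}\label{def:admissible}
A pair $(\cA,\cD)$ is admissible for $\star$ if it has the following properties.
\begin{enumerate}
\item $\cA\subseteq\cC$ is a subalgebra of countable dimension with
  $C_r(\cA,\cA)\subseteq\cA$ for all $r$ and with $\{\cA,\cA\}\neq0$.
\item $\cD$ is a $\kk$-algebra, not necessarily unital, of continuous linear
  operators on $\cC$ which map $\cA_\kk$ into itself.
\item Every $\kk$-linear map from a finite-dimensional subspace of $\cA_\kk$ to
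  $\cA_\kk$ is the restriction of an element of $\cD$.
\end{enumerate}
In the Hermitian case we also require that $\cA$ is invariant under the
involution and that the elements of $\cD$ commute with it.
\end{definition}

In the examples $\cD$ will consist of differential operators or of operators of
finite rank. We fix an admissible pair and consider the $\KK$-algebra
$\cR=(\cA\lh,\star)$.

\subsection{Absence of Polynomial Identities}

We use the theorem of Posner and Rowen together with Kaplansky's bound, see
\cite[Chap.~1]{Row}: a prime algebra which satisfies a polynomial identity of
degree $n$ embeds into a central simple algebra of dimension at most $n^2/4$
over its centre.

\begin{lemma}\label{lem:noPI}
The algebra $\cR$ satisfies no non-zero polynomial identity with coefficients in
$\KK$. Moreover, $\cA$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Choose $f,g\in\cA$ with $\{f,g\}\neq0$. Write $\xi=\{f,\cdot\,\}$ and let
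$\ad_f=\I\hbar\xi+O(\hbar^2)$ be the $\star$-commutator with $f$. For $m\ge1$
consider
\[
  \Delta_m(a_0,\dots,a_m)
  =\sum_\sigma\sgn(\sigma)\,
  a_{\sigma(0)}\star\ad_f(a_{\sigma(1)})\star\cdots\star\ad_f^m(a_{\sigma(m)}),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,m\}$. Put
$\mu=m(m+1)/2$. For a polynomial $\phi$, the chain rule expresses
$\xi^j(\phi(g))$ as $\{f,g\}^j\phi^{(j)}(g)$ plus a combination of lower
derivatives of $\phi$, with coefficients independent of $\phi$. Hence
\[
  \Delta_m(1,g,\dots,g^m)
  =(\I\hbar)^\mu\det\big(\xi^j(g^k)\big)_{j,k=0}^m+O(\hbar^{\mu+1})
  =(\I\hbar)^\mu\{f,g\}^\mu\prod_{j=0}^mj!+O(\hbar^{\mu+1}).
\]
This is non-zero because $\{f,g\}$ is not nilpotent. In particular the powers of
$g$ are linearly independent.

Suppose that $\cR$ satisfies an identity of degree $n$, and take $m=n^2$. In any
algebra the expression $\Delta_m$ is alternating and multilinear over the
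centre. By the theorem quoted above, its values therefore vanish in every prime
quotient of $\cR$. The intersection of all prime ideals consists of nilpotent
elements. Looking at leading coefficients, we see that $\cR$ has no non-zero
nilpotent element. Thus $\Delta_m=0$, a contradiction.
\end{proof}

\subsection{Generic Lifts}

Choose generators $x_i\in\cA_\kk$ of the algebra $\cA$, indexed by a finite or
infinite initial segment $I$ of the positive integers. A \emph{word} is a
monomial $w$ in non-commuting letters $t_i$ with $i\in I$, the empty word $1$
included. For $X\in\cR^I$ we write $w(X)$ for its value with respect to $\star$.

\begin{lemma}\label{lem:det}
Elements $v_1,\dots,v_n\in\cR$ are linearly independent over $\KK$ if and only
if there are linear functionals $\lambda_1,\dots,\lambda_n$ on $\cA$ with
$\det(\lambda_j(v_k))\neq0$ in $\KK$.
\end{lemma}
\begin{proof}
Functionals on $\cA$ extend to $\KK$-linear maps $\cR\to\KK$, and these separate
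points. So the vectors $(\lambda(v_1),\dots,\lambda(v_n))$ span $\KK^n$ exactly
if the $v_k$ satisfy no non-trivial linear relation.
\end{proof}

\begin{lemma}\label{lem:capelli}
For distinct words $w_1,\dots,w_n$ there is $Y\in\cR^I$ such that the $w_k(Y)$
are linearly independent over $\KK$.
\end{lemma}
\begin{proof}
With additional letters $s_1,\dots,s_{n-1}$ form
\[
  \sum_\sigma\sgn(\sigma)\,w_{\sigma(1)}s_1w_{\sigma(2)}s_2\cdots
  s_{n-1}w_{\sigma(n)}.
\]
The monomials in this sum are distinct, so it is not zero. If the $w_k(Y)$ were
dependent for every $Y$, it would be a polynomial identity of $\cR$. This
contradicts Lemma~\ref{lem:noPI}.
\end{proof}

\begin{proposition}\label{prop:lifts}
There are $X_i\in x_i+\hbar\cA_\kk\fh$ such that the values $w(X)$ of all words
are linearly independent over $\KK$.
\end{proposition}
\begin{proof}
The product $\Xi=\prod_{i\in I}(x_i+\hbar\cA_\kk\fh)$ of $\hbar$-adic spaces is
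completely metrizable. There are countably many finite sets of words
$\{w_1,\dots,w_n\}$. By Baire's theorem it suffices to show that, for each of
them, the set of $X\in\Xi$ with independent $w_k(X)$ is open and dense. It is
open by Lemma~\ref{lem:det}, since the determinants there depend continuously
on $X$.

For density let $X\in\Xi$ be given. Take $Y$ from Lemma~\ref{lem:capelli} and
functionals with $\det(\lambda_j(w_k(Y)))\neq0$. We may assume that $Y_i=X_i$
for all letters not occurring in the $w_k$. Write $Y-X=Y'+\I Y''$ with
$Y'_i,Y''_i\in\cA_\kk\lh$. Then
\[
  (\alpha,\beta)\mapsto
  \det\big(\lambda_j(w_k(X+\alpha Y'+\beta Y''))\big)
\]
is a polynomial on $\KK^2$ which does not vanish at $(1,\I)$. A non-zero
polynomial cannot vanish on a product of infinite sets. So for every $m$ it is
non-zero at some point with $\alpha,\beta\in\RR\hbar^m$. For large $m$ the
corresponding family lies in $\Xi$ and is as close to $X$ as we wish.
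\end{proof}

We fix such lifts and define two subalgebras of $\cR$ by
\[
  \cF=\bigoplus_w\CC[\hbar,\hbar^{-1}]\,w(X)
  \qquad\text{and}\qquad
  \cB=\cF\cap\cA\fh .
\]
Note that $\cF=\cB[\hbar^{-1}]$. In the Hermitian case both algebras are
invariant under the involution, so that $\cB=\cB_\kk\oplus\I\cB_\kk$.

\begin{definition}
A lattice is a free $\kk[\hbar]$-submodule $L\subseteq\cA_\kk\fh$ for which
reduction modulo $\hbar$ induces a bijection $L/\hbar L\to\cA_\kk$.
\end{definition}

A lattice has countably infinite rank. It is $\hbar$-adically dense in
$\cA_\kk\fh$, as one sees by lifting one coefficient after the other. The
obvious example is $\cA_\kk[\hbar]$.

\begin{proposition}\label{prop:lattice}
The module $\cB_\kk$ is a lattice. For a finite set $W$ of words, the elements
of $\cB_\kk$ involving only words from $W$ form a finitely generated direct
summand $\cB_W$.
\end{proposition}
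\begin{proof}
Let $W=\{w_1,\dots,w_n\}$ and choose functionals such that
$\det(\lambda_j(w_k(X)))$ is non-zero, say of order $m$ in $\hbar$. If
$\sum_kc_kw_k(X)$ lies in $\cB_W$, then its images under the $\lambda_j$ lie in
$\CC\fh$. Cramer's rule gives $c_k\in\hbar^{-m}\CC[\hbar]$. Hence $\cB_W$ is
finitely generated over $\kk[\hbar]$. It is pure in $\cB_\kk$, since
multiplication by a non-zero polynomial does not change which words occur in an
element.

Exhaust the words by an increasing sequence of finite sets. The corresponding
modules $\cB_W$ exhaust $\cB_\kk$, and their successive quotients are finitely
generated and torsion-free, hence free. So $\cB_\kk$ is free and each $\cB_W$ is
a direct summand.

The words reduce modulo $\hbar$ to the monomials in the $x_i$, so $\cB\to\cA$ is
surjective. Taking Hermitian parts if necessary, the same holds for
$\cB_\kk\to\cA_\kk$. If $b\in\cB_\kk$ reduces to zero, then $b/\hbar$ lies in
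$\cF\cap\cA_\kk\fh=\cB_\kk$.
\end{proof}

\subsection{The Equivalence Transformation}

The set $\id+\hbar\cD\fh$ is a group. We show next that it acts transitively on
lattices.

\begin{lemma}\label{lem:interpolate}
Let $p_1,\dots,p_n\in\cA_\kk\fh$ be linearly independent modulo $\hbar$, and let
$c_1,\dots,c_n\in\cA_\kk\fh$ be arbitrary. Then there is $D\in\cD\fh$ with
$Dp_j=c_j$ for all $j$.
\end{lemma}
\begin{proof}
Denote the coefficients of $\hbar^r$ by $p_{j,r}$ and $c_{j,r}$. By
Definition~\ref{def:admissible} we can choose $D_r\in\cD$ recursively such that
$D_rp_{j,0}=c_{j,r}-\sum_{s<r}D_sp_{j,r-s}$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:backforth}
Let $P$ and $Q$ be lattices and $N\ge1$. Suppose that $S_0\in\id+\hbar\cD\fh$
maps a finitely generated direct summand $P_0$ of $P$ onto a direct summand
$Q_0$ of $Q$. Then there is $S\in\id+\hbar\cD\fh$ with $SP=Q$ which agrees with
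$S_0$ on $P_0$ and satisfies $S\equiv S_0$ modulo $\hbar^N$.
\end{proposition}
\begin{proof}
We construct $S_n\in\id+\hbar\cD\fh$ and increasing sequences of finitely
generated direct summands $P_n\subseteq P$ and $Q_n\subseteq Q$ such that
\begin{equation}\label{eq:induction}
  S_nP_n=Q_n,\qquad
  S_{n+1}|_{P_n}=S_n|_{P_n},\qquad
  S_{n+1}\equiv S_n\pmod{\hbar^{N+n}}.
\end{equation}
We first show that the step from $n$ to $n+1$ can be made in such a way that
$P_{n+1}$ contains a given element of $P$. If this element lies in $P_n$, we
change nothing. Otherwise let $P_{n+1}$ be the smallest pure submodule of $P$
containing it and $P_n$. This is a finitely generated direct summand of the form
$P_n\oplus\kk[\hbar]p$.

Put $m=N+n$. By density there is $q_0\in Q$ with $q_0\equiv S_np$ modulo
$\hbar^m$. Fix a basis of $Q$. It is infinite, so it contains a vector $b$ which
occurs neither in $q_0$ nor in any element of $Q_n$. Define
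\[
  q=q_0+\hbar^mb
  \qquad\text{and}\qquad
  Q_{n+1}=Q_n+\kk[\hbar]q.
\]
We claim that $Q_{n+1}$ is pure in $Q$. It suffices to check that a basis of
$Q_n$ together with $q$ is linearly independent in $Q/\phi Q$, over the field
$\kk[\hbar]/(\phi)$, for every monic irreducible polynomial $\phi$. For
$\phi\neq\hbar$ this holds because $Q_n$ is a direct summand and the coefficient
$\hbar^m$ of $b$ in $q$ is invertible modulo $\phi$. For $\phi=\hbar$ we have
$Q/\hbar Q=\cA_\kk=P/\hbar P$ and $S_n\equiv\id$. So our vectors have the same
reductions as a basis of $P_{n+1}$, and these are independent because $P_{n+1}$
is a direct summand of $P$. This proves the claim.

Lemma~\ref{lem:interpolate}, applied to a basis of $P_{n+1}$, gives
$D\in\cD\fh$ with $D|_{P_n}=0$ and $Dp=\hbar^{-m}(q-S_np)$. Then
$S_{n+1}=S_n+\hbar^mD$ maps $P_{n+1}$ onto $Q_{n+1}$ and satisfies
\eqref{eq:induction}.

The conditions \eqref{eq:induction} are unchanged if we exchange $P$ with $Q$
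and replace each $S_n$ by its inverse. So we can equally well make a step in
which $Q_{n+1}$ contains a given element of $Q$. Alternating the two kinds of
steps along bases of $P$ and $Q$, we achieve $\bigcup P_n=P$ and
$\bigcup Q_n=Q$. The $\hbar$-adic limit $S$ of the $S_n$ agrees with $S_n$ on
$P_n$ and has all required properties.
\end{proof}

We write $\CC\langle t\rangle$ for the free algebra on the letters $t_i$, with
the involution for which $\cc{t_i}=t_i$.

\begin{theorem}\label{thm:terminate}
Let $(\cA,\cD)$ be admissible for $\star$ and let $N\ge1$. There is
$S\in\id+\hbar^N\cD\fh$ with $S1=1$ such that the star product
\begin{equation}\label{eq:newproduct}
  f\star'g=S^{-1}(Sf\star Sg)=\sum_r\hbar^rC'_r(f,g)
\end{equation}
on $\cC$ satisfies $f\star'g\in\cA[\hbar]$ for all $f,g\in\cA$. Let $\star_z$ be
the product on $\cA$ obtained by putting $\hbar=z$. For every $z\neq0$ there is
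an isomorphism of algebras
$\theta_z\colon(\cA,\star_z)\to\CC\langle t\rangle$. In the Hermitian case
$\star'$ is Hermitian, and $\theta_z$ preserves the involution for real $z$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:backforth} to $P=\cA_\kk[\hbar]$ and $Q=\cB_\kk$,
with $S_0=\id$ and $P_0=Q_0=\kk[\hbar]1=\cB_{\{1\}}$. We obtain $S$ with $S1=1$
and $S(\cA[\hbar])=\cB$. As $\cB$ is closed under $\star$, the space
$\cA[\hbar]$ is closed under $\star'$. In the Hermitian case $S$ commutes with
the involution.

For $f\in\cA$ we have a finite expansion
\begin{equation}\label{eq:theta}
  Sf=\sum_wc_w(\hbar)\,w(X)
  \quad\text{with }c_w\in\CC[\hbar,\hbar^{-1}],
  \qquad\text{and we put}\quad
  \theta_z(f)=\sum_wc_w(z)\,w.
\end{equation}
Thus $\theta_z$ is the composition of the homomorphisms
\[
  \cA[\hbar]/(\hbar-z)\longrightarrow\cB/(\hbar-z)\longrightarrow
  \cF/(\hbar-z)=\CC\langle t\rangle.
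\]
The first is induced by $S$ and is bijective. The second is bijective because
$\cF=\cB[\hbar^{-1}]$ and $\hbar$ is invertible modulo $\hbar-z$.
\end{proof}

\subsection{The Topology}

Fix a basis $a_1,a_2,\dots$ of $\cA$ contained in $\cA_\kk$. We complete $\cA$
with respect to weighted $\ell^1$-norms. The following lemma will ensure that
the completion still consists of functions.

\begin{lemma}\label{lem:weights}
Let $\gamma_i>0$ and $c_i\in\CC$ satisfy $\sum_i|c_i|\gamma_i<\infty$. Suppose
that for infinitely many $n$ there is a seminorm $q_n$ on $\cA$ such that
\begin{enumerate}
\item $q_n\big(\sum_{i\le n}d_ia_i\big)\ge\max_{i\le n}|d_i|$ for all
  $d\in\CC^n$,
\item $q_n(a_i)\le\gamma_i$ for all $i>n$,
\item $q_n\big(\sum_{i\le m}c_ia_i\big)\to0$ as $m\to\infty$.
\end{enumerate}
Then all $c_i$ vanish.
\end{lemma}
\begin{proof}
For these $n$ we have
$\max_{i\le n}|c_i|\le q_n(\sum_{i\le n}c_ia_i)\le\sum_{i>n}|c_i|\gamma_i$, and
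the right hand side tends to zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\star'$ be a star product on $\cC$ with $f\star'g\in\cA[\hbar]$ for all
$f,g\in\cA$, for instance the one from Theorem~\ref{thm:terminate}. Then there
is a nuclear Fr\'echet space $\cE$ with $\cA\subseteq\cE\subseteq\cC$ and the
following properties.
\begin{enumerate}
\item The space $\cA$ is dense in $\cE$, the inclusion $\cE\to\cC$ is
  continuous, and $C'_r(\cE,\cE)\subseteq\cE$ for all $r$.
\item For every continuous seminorm $p$ on $\cE$ and every $\varrho>0$ there is
  a continuous seminorm $q$ on $\cE$ with
  \begin{equation}\label{eq:mainestimate}
    \sum_{r=0}^\infty\varrho^r\,p\big(C'_r(f,g)\big)\le q(f)\,q(g)
    \qquad\text{for all }f,g\in\cE.
  \end{equation}
\item For every $z\in\CC$ the product $f\star_zg=\sum_rz^rC'_r(f,g)$ makes $\cE$
  a Fr\'echet algebra, and it depends holomorphically on $z$. If $\star'$ is
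  Hermitian and $z$ is real, then $(\cE,\star_z)$ is a Fr\'echet $^*$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p_1\le p_2\le\cdots$ be seminorms defining the topology of $\cC$. For each
$n$ choose a continuous seminorm $q_n$ on $\cC$ with property \textit{i.)} of
Lemma~\ref{lem:weights}. Take any numbers $\gamma_i$ with
\begin{equation}\label{eq:gamma}
  \gamma_i\ge\max\big\{1,\;p_i(a_i),\;q_1(a_i),\dots,q_{i-1}(a_i)\big\}.
\end{equation}
We define norms $\|\sum_ic_ia_i\|_n=\sum_i|c_i|\gamma_i^{(n)}$ on $\cA$
recursively by $\gamma_i^{(0)}=\gamma_i$ and
\[
  \gamma_i^{(n+1)}
  =\max\Big\{2^i\gamma_i^{(n)},\;
  \max_{j,k\le i}\,\sup_{|z|\le n}\|a_j\star_za_k\|_n\Big\}.
\]
These numbers are finite because $a_j\star_za_k$ is a polynomial in $z$. Let
$\cE$ be the completion of $\cA$, that is, the space of all sequences $(c_i)$
for which all these norms are finite. It is nuclear by the Grothendieck--Pietsch
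criterion, since $\sum_i\gamma_i^{(n)}/\gamma_i^{(n+1)}<\infty$. By
\eqref{eq:gamma} the map $(c_i)\mapsto\sum_ic_ia_i$ from $\cE$ to $\cC$ is
continuous, and by Lemma~\ref{lem:weights} it is injective.

For $|z|\le n$ we have
$\|a_j\star_za_k\|_n\le\gamma^{(n+1)}_{\max(j,k)}
\le\gamma^{(n+1)}_j\gamma^{(n+1)}_k$. Therefore
\[
  \|f\star_zg\|_n\le\|f\|_{n+1}\|g\|_{n+1}
  \qquad\text{for }f,g\in\cA\text{ and }|z|\le n.
\]
Cauchy's estimate gives
$\|C'_r(f,g)\|_n\le n^{-r}\|f\|_{n+1}\|g\|_{n+1}$ for $n\ge1$. So $C'_r$ extends
to a continuous map $\cE\times\cE\to\cE$. This extension is the restriction of
the cochain $C'_r$ on $\cC$, because the latter is continuous as well. Taking
$n\ge2\varrho$ so large that a multiple of $\|\cdot\|_n$ dominates $p$, we get
\eqref{eq:mainestimate}. Associativity and the compatibility with the involution
hold on $\cA$ and extend by continuity. The involution is isometric for all our
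norms because the $a_i$ are Hermitian.
\end{proof}

\section{Properties of the Resulting Algebras}
\label{sec:properties}

In the first two parts of this section $\star$ is Hermitian and $\star'$ is the
product from Theorem~\ref{thm:terminate}. The proof of Theorem~\ref{thm:main}
allows us to increase the initial weights $\gamma_i$, and we will do so once.

\subsection{Faithful Representations}

Let $W_n$ be the set of words of length at most $n$ in the letters $t_i$ with
$i\le n$. On $\ell^2(W_n)$ let $L_i$ map the basis vector $\delta_w$ to
$\delta_{t_iw}$ if $t_iw\in W_n$, and to zero otherwise. Then
$\rho_n(t_i)=\frac12(L_i+L_i^*)$ defines a $^*$-representation $\rho_n$ of
$\CC\langle t\rangle$ in which the letters are contractions.

Let $u\neq0$ be a combination of words from $W_n$, of degree $\ell$. The
component of length $\ell$ of $\rho_n(u)\delta_1$ is $2^{-\ell}$ times the top
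degree part of $u$, so it does not vanish. Hence
\[
  \nu(u)=\sup_n\|\rho_n(u)\|
  \qquad\text{and}\qquad
  \tau(u)=\sum_{n\ge1}2^{-n}\langle\delta_1,\rho_n(u)\delta_1\rangle
\]
are a $C^*$-norm and a state on $\CC\langle t\rangle$, and $\tau(\cc uu)>0$ for
$u\neq0$.

For $u=\sum_wu_ww$ put $|u|_\varrho=\sum_w|u_w|\varrho^{|w|}$, where $|w|$ is
the length of $w$. By compactness there are constants $K_n$ such that
$K_n\,\nu\circ\theta_z$ has property \textit{i.)} of Lemma~\ref{lem:weights} for
all $z$ with $1/n\le|z|\le n$. From now on we assume, in addition to
\eqref{eq:gamma}, that
\begin{equation}\label{eq:gammamore}
  \gamma_i\ge|\theta_z(a_i)|_i
  \quad\text{and}\quad
  \gamma_i\ge K_n\,\nu(\theta_z(a_i))
  \qquad\text{for all }n<i\text{ and }1/i\le|z|\le i.
\end{equation}

\begin{theorem}\label{thm:rep}
Let $z\neq0$ be real. For every bounded family $(Y_i)$ of self-adjoint operators
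on a Hilbert space, the map $f\mapsto\theta_z(f)(Y)$ extends to a continuous
$^*$-representation of $(\cE,\star_z)$ by bounded operators. Moreover,
$\nu\circ\theta_z$ extends to a continuous $C^*$-norm on $(\cE,\star_z)$. In
particular this algebra has a faithful $^*$-representation, and its continuous
states separate points.
\end{theorem}
\begin{proof}
For large $i$ we have
$\|\theta_z(a_i)(Y)\|\le|\theta_z(a_i)|_i\le\gamma_i$, which gives the first
statement. In the same way $\nu\circ\theta_z$ extends to a continuous
$C^*$-seminorm. If it vanishes on $\sum_ic_ia_i\in\cE$, then by
\eqref{eq:gammamore} Lemma~\ref{lem:weights} applies with
$q_n=K_n\,\nu\circ\theta_z$ for all large $n$. So all $c_i$ vanish.
\end{proof}

\subsection{Summation of Formal States}

The representations just constructed have no evident relation to the classical
system. Such a relation is provided by states. A \emph{formal state}
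\cite{BoW} is a $\CC\fh$-linear map $\omega\colon\cA\fh\to\CC\fh$ with
$\omega(1)=1$ and $\omega(\cc f\star'f)\ge0$ for all $f$. Here a real series is
positive if its first non-zero coefficient is positive.

\begin{theorem}\label{thm:states}
For every formal state $\omega$ there are continuous states $\omega_z$ of
$(\cE,\star_z)$, defined for all small $z>0$, such that for every $f\in\cA$ the
series $\omega(f)$ is the asymptotic expansion of $\omega_z(f)$ as
$z\downarrow0$. Each $\omega_z$ is a vector state of a finite-dimensional
$^*$-representation.
\end{theorem}
\begin{proof}
The functional $\omega\circ S^{-1}$ is positive for $\star$. For a word $w$ put
$m(w)=\omega(S^{-1}w(X))=\sum_r\hbar^rm_r(w)$ and
\[
  \varphi_n(w)=\sum_{r\le n}\hbar^rm_r(w)+\hbar^n\tau(w)\in\CC[\hbar].
\]
Positivity implies $m(\cc w)=\cc{m(w)}$, and the same then holds for
$\varphi_n$. The Hermitian matrix $(\varphi_n(\cc uv))_{u,v\in W_n}$ has the
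form $G+\hbar^n(T+O(\hbar))$. Here $G=(m(\cc uv))$ is positive semi-definite
with respect to the order of $\RR\lh$, and $T=(\tau(\cc uv))$ is a positive
definite complex matrix. So the whole matrix is positive definite over $\KK$,
and its leading principal minors are positive in $\RR\lh$. These minors are
polynomials in $\hbar$, hence they take positive values at all small $z>0$.

Choose $1\ge z_1>z_2>\cdots\to0$ such that the matrix $(\varphi_n(\cc uv))$ is
positive definite at all $0<z\le z_n$, and such that
\begin{equation}\label{eq:borel}
  z_n|m_r(w)|\le2^{-r}\qquad\text{for }r\le n\text{ and }w\in W_n.
\end{equation}
Now let $z_{n+1}<z\le z_n$ and let $\varphi$ be the value of $\varphi_n$ at $z$.
On the span of $W_n$ we have the inner product
$\langle u,v\rangle=\varphi(\cc uv)$. Define self-adjoint operators on this
space by $\langle u,Y_iv\rangle=\varphi(\cc ut_iv)$ for $i\le n$ and by $Y_i=0$
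for $i>n$. If $t_iv\in W_n$, then $Y_iv=t_iv$. By induction on the length we get
$w(Y)1=w$, and thus $\langle1,w(Y)1\rangle=\varphi(w)$, for all $w\in W_n$.
Since $\varphi(1)=1+z^n$, Theorem~\ref{thm:rep} shows that
\[
  \omega_z(f)=(1+z^n)^{-1}\big\langle1,\theta_z(f)(Y)1\big\rangle
\]
extends to a continuous state of $(\cE,\star_z)$.

Fix a word $w$ and an integer $k$. For small $z$ the corresponding $n$ satisfies
$n>k$ and $w\in W_n$. Then \eqref{eq:borel} gives
\[
  \Big|\varphi(w)-\sum_{r\le k}z^rm_r(w)\Big|
  \le z^k\sum_{r>k}2^{-r}+z^n|\tau(w)|=O(z^k).
\]
As $k$ is arbitrary, $(1+z^n)^{-1}\varphi(w)$ has the asymptotic expansion
$m(w)$. For $f\in\cA$ the sums in \eqref{eq:theta} are finite and their
coefficients are Laurent polynomials. Hence $\omega_z(f)$ has the asymptotic
expansion $\sum_wc_w(\hbar)m(w)=\omega(f)$.
\end{proof}

\subsection{Prescribed Commutation Relations}

One may wish to keep canonical commutation relations, or those of a quantum
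momentum map, at all values of $\hbar$. This is possible when there are no
Casimir functions. We use Martindale's theorem \cite{Mar}: if a prime ring $R$
contains its extended centroid $C$ and satisfies a non-trivial generalized
polynomial identity over $C$, then $eRe$ is finite-dimensional over $C$ for some
non-zero idempotent $e\in R$.

\begin{theorem}\label{thm:relative}
Let $(\cA,\cD)$ be admissible. Assume that $\cA$ is an integral domain and that
all Casimir elements of its field of fractions are constant. Let
$y_1,\dots,y_m\in\cA_\kk\fh$ have algebraically independent classical limits
$y_j^0$, and suppose that
\begin{equation}\label{eq:relations}
  y_j\star y_k-y_k\star y_j=\I\hbar\Big(c_{jk}+\sum_lc_{jk}^ly_l\Big)
\end{equation}
with complex constants. Then there is $S\in\id+\hbar\cD\fh$ with $S1=1$ and
$Sy_j^0=y_j$ such that the product \eqref{eq:newproduct} maps $\cA\times\cA$ to
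$\cA[\hbar]$. Consequently Theorem~\ref{thm:main} applies, and in
$(\cE,\star_z)$ the functions $y_j^0$ satisfy \eqref{eq:relations} with
$\hbar=z$.
\end{theorem}
\begin{proof}
The algebra $\cR$ has no zero divisors. We first show that its extended centroid
is $\KK$. An element of the extended centroid is represented by a bimodule map
from a non-zero ideal to $\cR$. If this map sends $a\neq0$ to $b$, then
$b\star f\star a=a\star f\star b$ for all $f\in\cR$. It suffices to deduce from
this identity that $b\in\KK a$. Taking $f=1$ shows that $a$ and $b$ commute, so
the identity reads $[b,f]_\star\star a=[a,f]_\star\star b$. If $b\neq0$, then the
leading coefficients satisfy $\{b_0,f\}a_0=\{a_0,f\}b_0$ for all $f\in\cA$.
Hence $b_0/a_0$ is a Casimir element, and so a constant. Subtracting from $b$ a
suitable multiple of $a$ raises its order and preserves the identity. Iterating,
we get $b\in\KK a$.

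Let $e_0=1,e_1,e_2,\dots$ be the ordered $\star$-monomials in the $y_j$. They
are linearly independent modulo $\hbar$, hence over $\KK$. By
\eqref{eq:relations} they span a subalgebra over $\CC[\hbar]$. Replace the words
of Section~\ref{sec:construction} by the generalized words
\[
  e_{j_0}t_{i_1}e_{j_1}\cdots t_{i_n}e_{j_n},\qquad n\ge0.
\]
The only non-zero idempotent of $\cR$ is $1$, and $\cR$ is infinite-dimensional
over $\KK$. By Martindale's theorem, no non-trivial $\KK$-linear combination of
generalized words, in any number of letters, vanishes identically on $\cR$. This
replaces Lemma~\ref{lem:noPI}. The alternating sum in Lemma~\ref{lem:capelli}
again consists of distinct generalized words. So that lemma and
Propositions~\ref{prop:lifts} and \ref{prop:lattice} hold with the same proofs.
The new $\cF$ is still a subalgebra, invariant under the involution in the
Hermitian case.

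For $W=\{1,y_1,\dots,y_m\}$ the direct summand $\cB_W$ is the $\kk[\hbar]$-span
of $W$, because these elements are independent modulo $\hbar$.
Lemma~\ref{lem:interpolate} provides $S_0\in\id+\hbar\cD\fh$ with $S_01=1$ and
$S_0y_j^0=y_j$. Now Proposition~\ref{prop:backforth}, with $Q_0=\cB_W$, gives
the required $S$ with $S(\cA[\hbar])=\cB$.
\end{proof}

\subsection{Divergence on All Smooth Functions}

A bidifferential star product cannot converge on all of $C^\infty(M)$, because
of Borel's lemma, see \cite[Sect.~2]{W19}. That argument does not cover the
non-local cochains we allow. The conclusion nevertheless remains true.

\begin{theorem}\label{thm:nogo}
Let $\star$ be a star product on $C^\infty(M)$ with continuous cochains, whose
Poisson bracket is given by a non-zero Poisson tensor. Then there are smooth
functions $f$ and $g$ such that $\sum_rz^rC_r(f,g)$ converges in $C^\infty(M)$
for no $z\neq0$.
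\end{theorem}
\begin{proof}
Assume the contrary, and let $p$ be a continuous seminorm. The closed sets
\[
  \big\{(f,g)\;\big|\;p(C_r(f,g))\le m^{r+1}\text{ for all }r\big\},
  \qquad m=1,2,\dots,
\]
cover $C^\infty(M)\times C^\infty(M)$, so one of them has an interior point. By
bilinearity there is a continuous seminorm $q$, \emph{independent of $r$}, with
$p(C_r(f,g))\le4m^{r+1}q(f)q(g)$ for all $r$. Applying the same argument to $q$,
we find a continuous seminorm $q'$ and constants $K_{rs}$ with
\begin{equation}\label{eq:twoproducts}
  p\big(C_r(u,C_s(g,v))\big)\le K_{rs}\,q(u)\,q'(g)\,q'(v)
  \qquad\text{for all }r,s\text{ and all }u,g,v.
\end{equation}

Choose a real function $f$ whose Hamiltonian vector field $\xi=\{f,\cdot\,\}$ is
non-zero at a point $x$, and take $p(h)=|h(x)|$. For every $L$ we have
\[
  (\I\hbar)^L\xi^Lg+O(\hbar^{L+1})
  =\ad_f^L(g)
  =\sum_{j=0}^L(-1)^j\binom Lj\,f^{\star(L-j)}\star\big(g\star f^{\star j}\big).
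\]
The coefficient of $\hbar^L$ on the right is a finite sum of terms
$C_r(u,C_s(g,v))$ in which $u$ and $v$ do not depend on $g$. By
\eqref{eq:twoproducts} there are constants $K_L$ with
$|(\xi^Lg)(x)|\le K_L\,q'(g)$ for all $g$.

The seminorm $q'$ is dominated by a $C^k$-norm on a compact set, with $k$
independent of $L$. Choose coordinates near $x$ with $\xi=\partial_1$, and a
cutoff function $\chi$ supported in this chart and equal to $1$ near $x$. For
$g=\chi\,e^{\I\lambda x_1}$ and $L=k+1$ we obtain
$\lambda^{k+1}=O(\lambda^k)$ as $\lambda\to\infty$, which is false.
\end{proof}

\section{Applications and Examples}
\label{sec:examples}

It remains to exhibit admissible pairs. If the Poisson structure is zero, the
undeformed product is a convergent star product, so we exclude this case.

\subsection{Smooth Poisson Manifolds and Infinite Dimensions}

\begin{theorem}\label{thm:smooth}
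Let $\star$ be a star product for a non-zero Poisson structure on a manifold
$M$. Let $\Sigma\subseteq C^\infty(M)$ be countable and $N\ge1$. Then there is
an equivalence transformation $S=\id+\sum_{r\ge N}\hbar^rS_r$, in which each
$S_r$ has finite rank and a smooth kernel, with the following property. The
product \eqref{eq:newproduct} converges for all $z\in\CC$, in the sense of
Theorem~\ref{thm:main}, on a nuclear Fr\'echet algebra $\cE$ which contains
$\Sigma$ and is dense in $C^\infty(M)$.

If $\star$ is Hermitian and bidifferential, we can arrange in addition that the
new product is Hermitian, that Theorem~\ref{thm:rep} holds, and that the
following is true. For every compactly supported probability measure $\mu$ on
$M$ there are continuous states $\omega_z$ of $(\cE,\star_z)$ with
$\omega_z(f)\to\int f\,\mathrm d\mu$ as $z\downarrow0$, for all $f$ in a dense
subalgebra of $\cE$ which contains $\Sigma$.
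\end{theorem}
\begin{proof}
Enlarge $\Sigma$ to a countable dense set containing $1$. Let $\cA$ be the
smallest subspace which contains $\Sigma$ and is closed under complex
conjugation and under all $C_r$. It has countable dimension, and
$\{\cA,\cA\}\neq0$ by density. Let $\cD$ consist of the finite sums of operators
$f\mapsto c\int f\eta$, where $c\in\cA_\kk$ and $\eta$ is a compactly supported
smooth $\kk$-valued density. These integrals separate functions, so $(\cA,\cD)$
is admissible. Theorems~\ref{thm:terminate} and \ref{thm:main} give the first
part.

By the theorem of Bursztyn and Waldmann \cite{BuW}, every positive functional on
$C^\infty(M)$ is the classical limit of a formal positive functional for a given
Hermitian bidifferential star product. Apply this to $\mu$, compose with $S$,
normalize, and use Theorem~\ref{thm:states}.
\end{proof}

Together with \cite{K03} this gives a convergent star product on every Poisson
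manifold. The set $\Sigma$ may contain cutoff functions, so $\cE$ need not
consist of analytic functions.

Finite dimension was not essential for the first part. With continuous linear
functionals in place of densities, the same proof applies to every star product
with non-zero bracket on a separable commutative Fr\'echet algebra without
non-zero nilpotent elements. An example is the completed symmetric algebra of
\cite{SW} over a separable metrizable space with continuous involution, which is
shown there to be an algebra of functions. The Poisson structure on it need not
be constant, as long as a formal star product with continuous cochains exists.

\subsection{Polynomial Poisson Structures}

In the algebraic case we can prescribe $\cA$ and keep bidifferential cochains.

\begin{theorem}\label{thm:poly}
Every non-zero polynomial Poisson structure on $\RR^d$ has a Hermitian
bidifferential star product $\star'$ with the following properties.
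\begin{enumerate}
\item Its cochains have polynomial coefficients. It is equivalent to
  Kontsevich's star product by differential operators, and agrees with it up to
  any prescribed order.
\item It terminates on polynomials.
\item It converges for all $z\in\CC$, in the sense of Theorem~\ref{thm:main}, on
  a nuclear Fr\'echet algebra of entire functions in which the polynomials are
  dense. Theorems~\ref{thm:rep} and \ref{thm:states} hold for this algebra.
\end{enumerate}
Likewise, let $Z$ be a smooth irreducible complex affine variety with a non-zero
Poisson structure. Every algebraic bidifferential star product on $Z$ is
equivalent to another such product which terminates on the regular functions and
converges on a nuclear Fr\'echet algebra of holomorphic functions containing
them.
\end{theorem}
\begin{proof}
Let $\cC$ be the algebra of entire functions on $\CC^d$, with the involution
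extending complex conjugation on $\RR^d$, and let $\cA$ be the polynomials.
Kontsevich's product, with his parameter replaced by a suitable imaginary
multiple of $\hbar$, is Hermitian and its cochains have polynomial coefficients.
Let $\cD$ be the algebra of differential operators with real polynomial
coefficients. The $\cD$-module $\cA_\RR$ is simple and its endomorphisms are
scalars. So Jacobson's density theorem gives property \textit{iii.)} of
Definition~\ref{def:admissible}, and Theorems~\ref{thm:terminate} and
\ref{thm:main} apply. The cochains of \eqref{eq:newproduct} are finite sums of
compositions of the $C_r$ with elements of $\cD$, so they are bidifferential.

On $Z$ take $\kk=\CC$, let $\cC$ be the holomorphic and $\cA$ the regular
functions, and let $\cD$ be the algebraic differential operators. Since $Z$ is
smooth and irreducible, $\cA$ is again a simple $\cD$-module with scalar
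endomorphisms.
\end{proof}

Algebraic star products on $Z$ exist by \cite{K01,Yek}. The first part of the
theorem shows in particular that every polynomial Poisson structure has a strict
deformation quantization as defined by Barmeier and Schmitt
\cite[Sect.~2.1]{BS}, with no finiteness condition. If the Poisson tensor is
non-degenerate at some point, then Theorem~\ref{thm:relative} is available as
well.

\subsection{Real-Analytic Poisson Manifolds}

A real-analytic manifold embeds analytically into some $\RR^k$ \cite{Gra}, and
so it has an analytic Riemannian metric. The universal formulas of \cite{ACG},
applied to its Levi-Civita connection, give a star product with analytic
coefficients for every analytic Poisson tensor.

\begin{theorem}\label{thm:analytic}
Let $M$ be a compact connected real-analytic manifold with a non-zero analytic
Poisson structure. Every bidifferential star product with analytic coefficients
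on $M$ is equivalent, by differential operators with analytic coefficients, to
one which converges for all $z\in\CC$ on a dense nuclear Fr\'echet subalgebra of
$C^\infty(M)$. This subalgebra can be chosen to contain any given countable set
of analytic functions.
\end{theorem}
\begin{proof}
Let $\xi_1,\dots,\xi_k$ be the gradients of the components of an analytic
embedding, taken with respect to the induced metric. They span each tangent
space. We write $\xi^\alpha$ for their products, the empty one included. Let
$\cA_0$ be the $^*$-algebra generated by these components and by the given
functions. It is dense in $C^\infty(M)$.

Suppose that a $^*$-algebra $\cA_n$ of analytic functions of countable dimension
has been constructed, and let $a_1,a_2,\dots$ be a basis of real functions. For
each $m$ consider
$v_\alpha=(\xi^\alpha a_1,\dots,\xi^\alpha a_m)\colon M\to\RR^m$. A non-zero
analytic function on $M$ does not vanish to infinite order at any point. So the
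vectors $v_\alpha(x)$ span $\RR^m$ for every $x$, and by compactness finitely
many $\alpha$ suffice for all $x$. Summing over these, we obtain an everywhere
invertible matrix $G_m=\sum_\alpha v_\alpha v_\alpha^{\mathsf T}$ and operators
\[
  D_j=\sum_\alpha(G_m^{-1}v_\alpha)_j\,\xi^\alpha
  \qquad\text{with}\qquad
  D_ja_i=\delta_{ij}\quad\text{for }i,j\le m.
\]
Let $\cA_{n+1}$ be the $^*$-algebra generated by $\cA_n$, by all
$\xi^\alpha\cA_n$ and $C_r(\cA_n,\cA_n)$, and by all $1/\det G_m$. It again has
countable dimension and consists of analytic functions.

Put $\cA=\bigcup_n\cA_n$, and let $\cD$ be generated by the $\xi_l$ and by the
multiplications with elements of $\cA_\kk$. It contains all the operators $D_j$.
Every finite-dimensional subspace of $\cA_\kk$ lies in the span of
$a_1,\dots,a_m$ for some $n$ and $m$, so $(\cA,\cD)$ is admissible. Now apply
Theorems~\ref{thm:terminate} and \ref{thm:main}.
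\end{proof}

\begin{remark}
Our theorems apply to every formal equivalence class, including those whose
invariants are divergent series in $\hbar$. So convergence on a dense Fr\'echet
algebra places no restriction on the Poisson structure or on the class of the
star product, even if one also asks for faithful representations and for states
with the right classical limit. Any obstruction has to come from further
requirements. One such requirement is polynomial growth of the quantum algebra,
as in the semi-formal quantizations of Kontsevich, which he expects not to exist
for generic brackets of degree at least three \cite[Sect.~2]{K01}. Another is
convergence on a prescribed large function space, as in Theorem~\ref{thm:nogo}.
We leave open whether the cochains in Theorem~\ref{thm:smooth} can always be
chosen bidifferential.
\end{remark}

\end{document}
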